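# Clique decompositions of multipartite graphs: the correct order of the minimum degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $K_r$-divisible $r$-partite graph with classes of size $n$ and partite minimum degree at least $(1-\frac1{16r})n$ has a fractional $K_r$-decomposition. As $r\to\infty$, partite minimum degree $(1-\frac{1/2-o(1)}{r})n$ suffices. The previous bound was $(1-\frac1{10^6r^3})n$. The order $1/r$ is best possible, and the constant $1/2$ is within a factor $1.66$ of optimal. We deduce corresponding bounds for exact decompositions, for completing mutually orthogonal Latin squares, and for graphs that are not partite.

## 1. Introduction

Let $G$ be an $r$-partite graph with classes $V_1,\dots,V_r$ of size $n$. It is *$K_r$-divisible* if every vertex $x$ has the same number $d(x)$ of neighbours in each class other than its own. In that case put $\hat\delta(G)=\min_x d(x)$. A *fractional $K_r$-decomposition* is a nonnegative weighting of the copies of $K_r$ in which every edge receives total weight $1$.

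Let $\hat\delta^*_{K_r}(n)$ be the infimum of those $\delta$ for which every $K_r$-divisible $G$ with $\hat\delta(G)\ge\delta n$ has a fractional $K_r$-decomposition. Put
$$\kappa_r=1-\limsup_{n\to\infty}\hat\delta^*_{K_r}(n).$$
Barber, Kühn, Lo, Osthus and Taylor proved the following.

**Theorem A** ([2, Corollaries 1.6 and 3.2]). *Let $r\ge3$ and $\kappa<\kappa_r$, and let $n$ be sufficiently large.*

1. *Every $K_r$-divisible $G$ with $\hat\delta(G)\ge(1-\kappa)n$ has a $K_r$-decomposition.*
2. *Any $r-2$ mutually orthogonal partial Latin squares, drawn in the same $n\times n$ grid, can be completed if each row and column has at most $\kappa n/4$ nonempty cells and each square uses each symbol at most $\kappa n/4$ times.*

### Previous bounds

For general $r$, the explicit results of [2] rest on Montgomery's bound [11]
$$\kappa_r\ge \frac1{10^6r^3}.$$
This is recorded as the best known bound in [4], and I know of no later improvement. Related multipartite results appear in [3, 6].

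It was conjectured in [2] that $\hat\delta(G)\ge(1-\frac1{r+1})n$ suffices. Delcourt, Henderson, Lesgourgues and Postle [4] disproved this for every $r\ge4$. Their Theorem 1.4, with the product construction recalled in Section 5, gives $\kappa_r\le(2\sqrt2-2+o(1))/r$.

For $r=3$, the bound $\kappa_3\ge1/25$ of Bowditch and Dukes [3] was improved to $2/25$ by Yu and Feng [14] and to $1/5$ by He and Cheng [9]. See also Allsop, Bowtell, Lesgourgues and Petrova [1].

For graphs that are not partite, the best general minimum degree bound is Montgomery's $(1-\frac1{100r})n$ [12]. Better bounds are known for $r=3$, where Delcourt and Postle [5] proved Nash-Williams' conjecture, and for $r=4$ [15].

### New results

**Theorem 1.** *Let $r\ge3$ and $n\ge1$. Every $K_r$-divisible $G$ with $\hat\delta(G)\ge(1-\frac1{16r})n$ has a fractional $K_r$-decomposition.*

**Theorem 2.** *For every $0<c<1/2$ there is $r_0$ such that the following holds for all $r\ge r_0$ and $n\ge1$. Every $K_r$-divisible $G$ with $\hat\delta(G)\ge(1-\frac cr)n$ has a fractional $K_r$-decomposition.*

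Thus $\kappa_r=\Theta(1/r)$, and more precisely
$$\tfrac12\le\liminf_{r\to\infty} r\kappa_r\le\limsup_{r\to\infty} r\kappa_r\le2\sqrt2-2<0.829 .$$

**Corollary 3.** *Let $r\ge4$. Suppose that $\kappa<\frac1{16r}$, or that $\kappa=c/r$ where $c<1/2$ and $r$ is large in terms of $c$. For all sufficiently large $n$:*

1. *Both conclusions of Theorem A hold for this $\kappa$.*
2. *Every $n$-vertex graph with minimum degree at least $(1-\kappa)n$ has a $K_r$-decomposition, provided that $r-1$ divides all degrees and $\binom r2$ divides the number of edges.*

For every $r\ge4$, this replaces $1/(10^6r^3)$ in [2, Theorem 1.2] by $1/(16r)$, and $9/(10^7r^3)$ in [2, Theorem 1.4] by $1/(64r)$. It also replaces the constant $100$ in [12] by $16$, and asymptotically by $2$. We do not improve the known bounds for triangles, and we do not determine the optimal constant.

### Method

We choose a random clique one vertex at a time, updating weights on the later classes so that they are martingales. A fixed point argument makes the pair marginals exactly uniform. The proofs of Theorems 1 and 2 are independent of each other. Their only external tools are Brouwer's theorem and Azuma's inequality.

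A probabilistic view of fractional decompositions is used in [12]. Martingale reweighting is familiar from Johansson's colouring method (see [10]). The auxiliary "ghost" vertices in Section 4 are inspired by Matérn thinning and the related packing process of Torquato and Stillinger [13].

## 2. Random cliques

In a $K_r$-divisible graph, any two classes span the same number $e_0$ of edges, and $\sum_{x\in V_i}d(x)=e_0$ for each $i$. It suffices to find a random vector $(X_1,\dots,X_r)\in V_1\times\dots\times V_r$ such that
$$(X_i,X_j)\text{ is a uniformly random edge of }G[V_i,V_j]\quad\text{for all }i<j. \tag{1}$$
Such a vector is almost surely a clique. Giving each clique $e_0$ times its probability yields a fractional $K_r$-decomposition.

Each $V_i$ will carry a probability measure $\mu_i$ of full support. We write $\int f(x)\,dx=\sum_{x\in V_i}f(x)\mu_i(x)$. A *density* is a nonnegative function with integral $1$. A function $g\ge 0$ on $V_i\times V_j$ is *doubly stochastic* if all its row and column integrals equal $1$. All probability spaces are finite.

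## 3. Proof of Theorem 1

We prove a general statement about prescribed pair marginals.

**Theorem 4.** *Let $r\ge3$ and $\eta=1/(8r)$. For $i<j$, let $g_{ij}$ be doubly stochastic on $V_i\times V_j$, with $g_{ij}\le1/(1-\eta)$. Then there is a random vector $(X_1,\dots,X_r)$ with*
$$\mathbb P(X_i=x,\,X_j=y)=g_{ij}(x,y)\mu_i(x)\mu_j(y)\qquad\text{for all }i<j,\ x\in V_i,\ y\in V_j.$$

Sufficient conditions using positive lower bounds on the $g_{ij}$ appear in [7]. For us it is essential that $g_{ij}$ may vanish.

To deduce Theorem 1, take $\mu_i(x)=d(x)/e_0$. Let $g_{ij}(x,y)=e_0/(d(x)d(y))$ on edges and $g_{ij}=0$ elsewhere. These functions are doubly stochastic. Since $e_0\le n^2$, they are at most $(1-\frac1{16r})^{-2}\le(1-\frac1{8r})^{-1}$. Theorem 4 then gives (1).

### 3.1 Coupling two random densities

Call a family of random densities *$(M,\varepsilon)$-good* if:

- each value of each density is always at most $M$ and has expectation $1$;
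- for every $k\ge1$, every product of $k$ such values, with repetitions allowed, has expectation at least $1-(k-1)^2\varepsilon$.

**Lemma 5.** *Let $(p,q)$ be an $(M,\varepsilon)$-good pair of random densities on $V_i$ and $V_j$, where $1\le M\le2$ and $\varepsilon\ge0$. Let $g\le1/(1-\eta)$ be doubly stochastic, where $0\le\eta<1$. Suppose that $0<u<1/(2M)$ and*
$$\eta+\varepsilon\,\frac{1+2u}{(1-2u)^2}\le u\Big(1-\frac{M-1}{1-2Mu}\Big). \tag{2}$$
*Then there is a function $T$ on $V_i\times V_j$, depending on $(p,q)$, such that*
$$\int T(x,y)q(y)\,dy=1\ \text{ for all }x,\qquad \int T(x,y)p(x)\,dx=1\ \text{ for all }y, \tag{3}$$
$$0\le T\le\frac1{(1-2Mu)(1+M(2-M)u)}, \tag{4}$$
$$\mathbb E[p(x)q(y)T(x,y)]=g(x,y)\ \text{ for all }x,y. \tag{5}$$

*Proof.* Let $\mathcal U$ be the set of functions $U:V_i\times V_j\to[0,1]$ whose row and column integrals all equal $u$. It is nonempty, compact and convex. For each deterministic $U\in\mathcal U$ we construct $T_U$ satisfying (3) and (4). We then choose $U$ to obtain (5).

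Define a positive linear operator by
$$(\mathcal Lf)(x,y)=\int U(x,y')f(x,y')q(y')\,dy'+\int U(x',y)f(x',y)p(x')\,dx'.$$
Its norm with respect to the supremum norm is at most $2Mu<1$. Hence $S=\sum_{k\ge0}\mathcal L^k1$ satisfies $1\le S\le1/(1-2Mu)$. The identity $S=1+\mathcal LS$ reads
$$S(x,y)=1+\alpha(x)+\beta(y),\qquad \alpha=\int USq\,dy,\quad \beta=\int USp\,dx .$$
Put $w=\iint USpq=\int\alpha p=\int\beta q$, and define
$$T_U=\frac{(1-U)S}{1+w}.$$
For each $x$ we have $\int(1-U)Sq\,dy=1+\alpha(x)+w-\alpha(x)=1+w$. The same holds for columns, so (3) holds.

Expanding $\iint U(M-p)(M-q)\ge0$ gives $\iint Upq\ge M(2-M)u$. Also $\iint Upq\le Mu$. Thus
$$M(2-M)u\le w\le\frac{Mu}{1-2Mu}, \tag{6}$$
and (4) follows.

Let $\Phi_U(x,y)=\mathbb E[p(x)q(y)T_U(x,y)]$. This depends continuously on $U$, and it is doubly stochastic by (3). Where $U=1$ we have $\Phi_U=0\le g$. We claim that $\Phi_U\ge g$ where $U=0$.

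The quantity $(\mathcal L^k1)(x,y)$ is a linear combination of products of $k$ values of $p$ and $q$. Its coefficients are deterministic and nonnegative. Setting $p=q=1$ shows that they sum to $(2u)^k$. Goodness therefore gives
$$\mathbb E[p(x)q(y)S(x,y)]\ge\sum_{k\ge0}(2u)^k\big(1-(k+1)^2\varepsilon\big)=\frac{1-\varepsilon'}{1-2u},\qquad \varepsilon'=\varepsilon\frac{1+2u}{(1-2u)^2}.$$
Let $\xi$ be the right side of (2). Then $1-\xi=(1-2u)(1-Mu)/(1-2Mu)$. If $U(x,y)=0$, the upper bound in (6) gives
$$\Phi_U(x,y)\ge\frac{1-\varepsilon'}{1-\xi}\ge\frac1{1-\eta}\ge g(x,y),$$
because $(1-\varepsilon')(1-\eta)\ge1-\xi$ by (2). This proves the claim.

Put $D_U=\Phi_U-g$. Apply Brouwer's theorem to the map sending $U$ to the point of $\mathcal U$ nearest to $U+D_U$ in Euclidean distance. A fixed point $U$ satisfies
$$\langle D_U,U'-U\rangle\le0\qquad\text{for all }U'\in\mathcal U.$$
The row and column integrals of $D_U$ vanish. Moreover $D_U\ge0$ where $U=0$, and $D_U\le0$ where $U=1$. So $U'=U+tD_U$ lies in $\mathcal U$ for small $t>0$. Hence $D_U=0$, which is (5). ∎

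### 3.2 Proof of Theorem 4

For $1\le i\le r$ put
$$m_i=8r-6(i-1),\qquad M_i=\Big(\frac{8r}{m_i}\Big)^{1/6},\qquad \varepsilon_i=\frac16\Big(\frac1{m_i}-\frac1{8r}\Big).$$
Before step $i$ we will have an $(M_i,\varepsilon_i)$-good family of densities $p^i_j$ on $V_j$, for $j\ge i$, determined by $X_1,\dots,X_{i-1}$. Start with $p_j^1=1$.

Let $i\le r-1$, and write $m,M,\varepsilon$ for $m_i,M_i,\varepsilon_i$. Then $m\ge2r+12\ge18$ and $1\le M\le2^{1/3}$. Set $u=1/(M^2m)$. Since $u\le Mu\le1/18$,
$$\frac{1+2u}{(1-2u)^2}\le\frac32,\qquad\frac1{1-2Mu}\le\frac98 .$$
Also $\eta/u=M^{-4}$ and $\varepsilon/u=(M^2-M^{-4})/6$. Thus (2) follows from
$$\tfrac34M^{-4}+\tfrac14M^2+\tfrac98(M-1)\le1 .$$
This holds because the left side is convex, equals $1$ at $M=1$, and is less than $0.99$ at $M=2^{1/3}$.

For each $j>i$, apply Lemma 5 to $(p_i^i,p_j^i)$ and $g_{ij}$, obtaining $T_{ij}$. The denominator in (4) equals
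$$1-\frac1m-\frac{2(2-M)}{M^2m^2}\ \ge\ 1-\frac1{m-2}.$$
So $T_{ij}\le1+\theta$, where $\theta=1/(m-3)$. Choose $X_i$ with density $p_i^i$ and put
$$p_j^{i+1}(y)=p_j^i(y)\,T_{ij}(X_i,y).$$
By (3), $p_j^{i+1}$ is a density, and each multiplier $T_{ij}(X_i,y)$ has mean $1$ given $X_1,\dots,X_{i-1}$.

We check that the new family is good. Its values are at most $M_{i+1}$, since
$$(1+\theta)^6\le e^{6\theta}\le\frac{1+3\theta}{1-3\theta}=\frac m{m-6}.$$
Now take any $k$ multipliers $t_1,\dots,t_k$. Apply the inequality $\prod a_l\ge1-\sum(1-a_l)$ to $a_l=t_l/(1+\theta)\in[0,1]$. It shows that the conditional expectation of $\prod t_l$ is at least $(1+\theta)^{k-1}(1-(k-1)\theta)$. This expectation is also nonnegative, so by Bernoulli's inequality it is at least
$$\max\{0,\,1-(k-1)^2\theta^2\}.$$
Hence any product of $k$ new values has expectation at least $1-(k-1)^2(\varepsilon_i+\theta^2)$. Since $\theta^2\le1/(m(m-6))=\varepsilon_{i+1}-\varepsilon_i$, the new family is $(M_{i+1},\varepsilon_{i+1})$-good.

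Finally choose $X_r$ with density $p_r^r$. For $i<j$, the martingale property and (5) give
$$\begin{aligned}\mathbb P(X_i=x,X_j=y)&=\mu_j(y)\,\mathbb E\big[\mathbf 1_{X_i=x}\,p_j^j(y)\big]=\mu_j(y)\,\mathbb E\big[\mathbf 1_{X_i=x}\,p_j^{i+1}(y)\big]\\&=\mu_i(x)\mu_j(y)\,\mathbb E\big[p_i^i(x)p_j^i(y)T_{ij}(x,y)\big]=\mu_i(x)\mu_j(y)g_{ij}(x,y).\qquad∎\end{aligned}$$

## 4. Proof of Theorem 2

Fix $0<c<1/2$, let $r$ be large, and let $G$ be as in Theorem 2. Let $A(x,y)$ be its adjacency indicator. All $O(\cdot)$ and $o(\cdot)$ bounds refer to $r\to\infty$ and depend only on $c$. In particular they are uniform in $n$, in $G$, and in the parameters introduced below.

We define a random clique depending on some small correction terms, estimate its pair marginals, and then choose the corrections so that (1) holds exactly.

### 4.1 Parameters

Put $\ell=\log\log r$. Let $\mathcal P$ be the set of collections $(h,H)$ of functions $h_i:V_i\to\mathbb R$ and $H_{ij}:V_i\times V_j\to\mathbb R$, for $i<j$, such that:

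- $|h_i|\le\ell/r$ and $|H_{ij}|\le\ell/r$ everywhere;
- every row average and column average of $|H_{ij}|$ is at most $r^{-5/4}$.

This set is nonempty, compact and convex. Fix $(h,H)\in\mathcal P$ until Section 4.6. Let $\mu_i(x)$ be proportional to $d(x)e^{-h_i(x)}$, so that $\mu_i(x)=(1+o(1))/n$.

For a function $f$ on a product of two classes, let $\|f\|$ be the largest row or column integral of $|f|$. On each pair of distinct classes,
$$\|1-A\|\le(c+o(1))/r,\qquad\|H\|=o(1/r).$$

Let $\lambda(t)=(\frac12+c-2ct)^{-1/2}$ for $0\le t\le1$, and put $\lambda_s=\lambda(s/r)$. The hypothesis $c<1/2$ ensures that $1<\lambda_0\le\lambda_s=O(1)$. Since $\lambda$ is increasing and $\lambda'=c\lambda^3$,
$$\frac cr\sum_{s<i}\lambda_s^3\le\lambda_i-\lambda_0,\qquad \frac cr\sum_{s<i}\lambda_s^2\le\log\frac{\lambda_i}{\lambda_0}. \tag{7}$$
Also, $(1-ct)^2\ge1-2ct$ gives
$$\lambda_s(1-cs/r)\ge\lambda_0. \tag{8}$$

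For $x\in V_i$ and $y\in V_j$ with $i<j$, define recursively in $i$
$$C(x,y)=\sum_{s<i}\lambda_s\int_{V_s}F(z,x)F(z,y)\,dz,\qquad F(x,y)=1-A(x,y)e^{-C(x,y)-H(x,y)}. \tag{9}$$
Write $F_{ij}$ for the restriction of $F$ to $V_i\times V_j$. **We set $F_{ij}=0$ when $i\ge j$.**

**Lemma 6.** *We have $\|F_{ij}\|\le c\lambda_i/r$ and $-O(\ell/r)\le F\le1$. In particular $|F|\le1$.*

*Proof.* Clearly $F\le1$. Put $K=4c\lambda_r^2$ and $\varphi_i=(2\ell/r)(1+K/r)^i=O(\ell/r)$. We prove the norm bound and $F_{ij}\ge-\varphi_i$ together, by induction on $i$.

For $z\in V_s$ with $s<i$, we have $F(z,x)F(z,y)\ge-\varphi_s(|F(z,x)|+|F(z,y)|)$. So on $V_i\times V_j$,
$$C+H\ge-\frac K{2r}\sum_{s<i}\varphi_s-\frac\ell r\ge-\frac{\varphi_i}2 .$$
It follows that $F_{ij}\ge-\varphi_i$ and $|F_{ij}|\le(1-A)+(1+\varphi_i)(|C|+|H|)$. By induction and (7),
$$\|C\|\le\sum_{s<i}\lambda_s(c\lambda_s/r)^2\le c(\lambda_i-\lambda_0)/r.$$
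Hence $r\|F_{ij}\|\le c+c(\lambda_i-\lambda_0)+o(1)\le c\lambda_i$, as $\lambda_0>1$. ∎

### 4.2 The process

Every vertex $y$ has a weight $q(y)$, initially $1$.

Let $\rho$ be a function on $V_s$ with $0\le\rho\le\lambda_s$ and $\int\rho\le1$. A *$\rho$-move* is the following operation. Choose $z\in V_s$ with probability $\rho(z)\mu_s(z)$. With the remaining probability, let $z$ be a dummy symbol with $F(z,\cdot)=0$. Independently choose a uniform sign $\sigma\in\{-1,1\}$. Multiply every weight $q(y)$ by
$$t(y)=\big(1-F(z,y)\big)\frac{1+\sigma b(y)}{1-b(y)},\qquad\text{where}\quad b(y)=\int_{V_s}\rho(z')F(z',y)\,dz'=O(1/r). \tag{10}$$
Then $\mathbb E\,t(y)=1$ and $0\le t(y)\le1+O(\ell/r)$. Only weights in classes after $V_s$ change.

The process has stages $s=1,\dots,r$. At the start of stage $s$, let $N_s$ be the common neighbourhood of $X_1,\dots,X_{s-1}$ in $V_s$. By (8), $\lambda_s\mu_s(N_s)\ge\lambda_0-o(1)$. Define, on $V_s$,
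$$Z_s=\int_{V_s}q,\qquad p_s^\circ=\min\Big\{\frac q{\max\{Z_s,1/2\}},\ \lambda_s\Big\},\qquad p_s=(1-\omega_s)p_s^\circ+\omega_s\lambda_s\mathbf 1_{N_s}.$$
Here $\omega_s\in[0,1]$ is the unique number making $p_s$ a density. It satisfies $\omega_s=O(1-\int p_s^\circ)$.

With $L=\lceil\lambda_r\rceil$, stage $s$ consists of $L$ moves, independent given the past:

- one $p_s$-move, whose chosen vertex is $X_s$;
- $L-1$ *ghost moves*, each with $\rho=(\lambda_s-p_s)/(L-1)$.

Thus the functions $\rho$ used in stage $s$ sum to the constant $\lambda_s$.

Choosing $X_s$ sets the weight of each of its later non-neighbours to zero. So every $p_s$ is supported on $N_s$, and $(X_1,\dots,X_r)$ is a clique. There are $O(r)$ moves, so all weights are always at most $e^{O(\ell)}=r^{o(1)}$. From now on $q(y)$ denotes the final weight of $y$. For $y\in V_s$ this equals its weight at the start of stage $s$.

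For $x\in V_i$, let $\mathbb E_x$ refer to the modified process in which the first move of stage $i$ is forced to choose $x$, with all other rules unchanged. For $y\in V_j$ with $j>i$,
$$\nu_{ij}(x,y):=\mathbb P(X_i=x,X_j=y)=\mu_i(x)\mu_j(y)\,\mathbb E_x[p_i(x)p_j(y)]. \tag{11}$$

### 4.3 The effect of normalising

Let $\pi(Z)=3-3Z+Z^2$. Then $\pi(1)=1$ and $Z\pi(Z)=1+(Z-1)^3$.

**Lemma 7.** *For $y\in V_s$, in both the original and any modified process,*
$$\mathbb E|p_s(y)-q(y)|\le r^{-0.45+o(1)},\qquad \mathbb E|p_s(y)-q(y)\pi(Z_s)|\le r^{-1.35+o(1)}.$$

*Proof.* By Lemma 6, a move changes the integral of the weights on $V_s$ by at most $r^{-1+o(1)}$. The change has conditional mean zero unless the move is forced. Azuma's inequality gives $|Z_s-1|\le r^{-0.45}$ with probability $1-O(r^{-10})$.

Write $F=F^+-F^-$ for the decomposition into positive and negative parts. By (10),
$$t(y)\le\exp\big(F^-(z,y)+\sigma b(y)+b(y)+O(r^{-2})\big).$$
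The variable $F^-(z,y)+\sigma b(y)+b(y)$ is $O(\ell/r)$. In an unforced move its conditional mean is $\int\rho F^+(\cdot,y)$. By Lemma 6 and (7), these means sum to at most $\log(\lambda_s/\lambda_0)$. So Azuma's inequality gives $q(y)\le(1+o(1))\lambda_s/\lambda_0$ with probability $1-O(r^{-10})$.

Since $\lambda_0>1$, for each $y$ we have $p_s^\circ(y)=q(y)/Z_s$ with probability $1-O(r^{-10})$. Integrating over $y$ and using $q\le r^{o(1)}$ gives $\mathbb E\,\omega_s=O(r^{-9})$. When $|Z_s-1|\le r^{-0.45}$,
$$1/Z_s=1+O(r^{-0.45}),\qquad 1/Z_s=\pi(Z_s)+O(r^{-1.35}).$$
On the exceptional events, $p_s(y)$, $q(y)$ and $\pi(Z_s)$ are at most $r^{o(1)}$. Both estimates follow. ∎

### 4.4 Moments of the weights

Let $S=(y_1,\dots,y_k)$ be a tuple of at most seven vertices, with repetitions allowed. Define
$$\Gamma_s(S)=\sum_{a<a'}\int_{V_s}|F(z,y_a)F(z,y_{a'})|\,dz,\qquad\Gamma(S)=\sum_s\Gamma_s(S).$$
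By Lemma 6, $\Gamma_s(S)=O(1/r)$ and $\Gamma(S)=O(1)$. On any two classes, equal or not, the function $\Gamma(x,y)$ satisfies
$$\|\Gamma\|=O(1/r). \tag{12}$$
Define also
$$D_S(z)=\sum_{I\subseteq[k],\,|I|\ge2}(-1)^{|I|}\prod_{a\in I}F(z,y_a),\qquad Q(S)=\exp\Big(\sum_s\lambda_s\int_{V_s}D_S\Big).$$
Then $Q(S)=\Theta(1)$, and $Q(x,y)=e^{C(x,y)}$ for $x\in V_i$, $y\in V_j$ with $i<j$. Since $|F|\le1$,
$$\text{a set $I$ containing distinct $a,a'$ contributes }O(\Gamma(y_a,y_{a'}))\text{ to }\log Q(S). \tag{13}$$

**Lemma 8.** *For $x\in V_i$ and $k\le6$,*
$$\begin{aligned}\mathbb E_x\prod_aq(y_a)={}&\prod_a\big(1-F(x,y_a)\big)\cdot\Big[Q(S)+\sum_a\int_{V_i}F(z,y_a)\,Q(S,z)\,dz\Big]\\&+O\big(\Gamma(S)/r+\Gamma_i(S)+r^{-4/3}\big).\end{aligned}$$

*Proof.* First allow $k\le7$, and consider an unforced $\rho$-move in stage $s$. Put $b_a=b(y_a)$, $B=\sum_a b_a$ and $D=\int\rho D_S=O(\Gamma_s(S))$. Given the past,
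$$\mathbb E\prod_at(y_a)=(1-B+D)\,\frac{1+\sum_{a<a'}b_ab_{a'}+O(r^{-4})}{\prod_a(1-b_a)}.$$
The logarithm of this is
$$D-\tfrac12(B-D)^2+\sum_{a<a'}b_ab_{a'}+\tfrac12\sum_ab_a^2+O(r^{-3})=D+O\big(\Gamma_s(S)/r+r^{-3}\big).$$
The functions $\rho$ of stage $s$ sum to $\lambda_s$. So, whatever the past, an unforced stage $s$ multiplies the product of the weights of $S$ by a factor with conditional expectation
$$\exp\Big(\lambda_s\int_{V_s}D_S+O\big(\Gamma_s(S)/r+r^{-3}\big)\Big). \tag{14}$$
For the forced stage $i$, the corresponding conditional expectation is
$$\prod_a\big(1-F(x,y_a)\big)\cdot\Big(1+\sum_a\int_{V_i}p_i(z)F(z,y_a)\,dz\Big)\exp\Big(\lambda_i\int_{V_i}D_S+O\big(\Gamma_i(S)+r^{-2}\big)\Big). \tag{15}$$
Indeed, the forced move gives the first two factors up to a factor $1+O(r^{-2})$. The ghost moves give the exponential, because $\int p_iD_S=O(\Gamma_i(S))$.

Now let $k\le6$. All weights are nonnegative, and the bounds in (14) are deterministic. We may therefore apply (14) to the stages after $i$, in reverse order, and then apply (15).

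Next replace $p_i(z)$ by $q(z)$ in (15). By Lemmas 6 and 7, this changes the total expectation by at most $r^{-1.45+o(1)}$.

Finally apply (14) to the stages before $i$, both for $S$ and for each tuple $(S,z)$. The terms of $\log Q(S,z)$ involving $z\in V_i$ come only from these stages, so we obtain the stated main terms. The relative error for $(S,z)$ is $O(1/r)$, which contributes $O(r^{-2})$ after integration against $|F(z,y_a)|$. ∎

### 4.5 The pair marginals

Fix $i<j$. Call a function $f$ on $V_i\times V_j$ *negligible* if $f=O(1/r)$ pointwise and $\|f\|=O(r^{-4/3})$. Call it *tame* if it is the sum of a negligible function and a function $\alpha(x)+\beta(y)$ with $\alpha,\beta=O(1/r)$.

**Lemma 9.** *There is a tame function $f$ such that, on all edges $xy$ of $G[V_i,V_j]$,*
$$\nu_{ij}(x,y)=\mu_i(x)\mu_j(y)\,e^{-H(x,y)}\big(1+f(x,y)\big).$$

*Proof.* By Lemma 7,
$$\mathbb E_x[p_i(x)p_j(y)]=\mathbb E_x[q(x)q(y)\pi(Z_i)\pi(Z_j)]+O(r^{-4/3}).$$
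The coefficients of the polynomial $\pi(Z_i)\pi(Z_j)$ sum to $1$. By (11), it therefore suffices to show, for $k_1,k_2\in\{0,1,2\}$, that on edges
$$\mathbb E_x\big[q(x)q(y)Z_i^{k_1}Z_j^{k_2}\big]=e^{-H(x,y)}(1+\text{a tame function}). \tag{16}$$
Apply Lemma 8 to $S=(x,y,v)$ and integrate over tuples $v=(v_a)\in V_i^{k_1}\times V_j^{k_2}$. This gives the left side of (16).

*The error term.* By (12), $\int\Gamma(S)\,dv=\Gamma(x,y)+O(1/r)$. Since $F(z,x)=0$ for $z\in V_i$, every pair contributing to $\Gamma_i(S)$ contains some $v_a$. Hence $\int\Gamma_i(S)\,dv=O(r^{-2})$. The integrated error is thus $O(\Gamma(x,y)/r+r^{-4/3})$, which is negligible.

By (9), on edges we have $1-F(x,y)=e^{-H(x,y)}/Q(x,y)$. Put
$$W=Q(x,y)^{-1}\prod_a\big(1-F(x,v_a)\big).$$
It remains to show that the following expression is $1$ plus a tame function, where $z$ ranges over $V_i$:
$$\int WQ(S)\,dv+\iint F(z,y)\,WQ(S,z)\,dz\,dv+\sum_a\iint F(z,v_a)\,WQ(S,z)\,dz\,dv. \tag{17}$$
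For any vertex $w$, let
$$\Delta(w,v)=\sum_a\big(\Gamma(w,v_a)+|F(w,v_a)|\big).$$
This is $O(1)$. Its integral over $v$, or over $w$ in any one class, is $O(1/r)$.

*The first term of (17).* Sort the sets $I$ in $\log Q(x,y,v)$ according to which of $x,y$ they contain. The set $\{x,y\}$ cancels against $Q(x,y)^{-1}$. Using (13), we get
$$WQ(S)=Q(v)\big(1+f_1(x,v)\big)\big(1+f_2(y,v)\big)+O\big(\Lambda(x,y,v)\big).$$
Here $f_1=O(\Delta(x,v))$ and $f_2=O(\Delta(y,v))$. The sets containing $x$, $y$ and some $v_a$ are accounted for by
$$\Lambda(x,y,v)=\sum_a\sum_s\int_{V_s}|F(z',x)F(z',y)F(z',v_a)|\,dz'.$$
Expand the product and integrate over $v$:

- $\int Q(v)\,dv$ is a constant $1+O(1/r)$, by (12) and (13).
- $\int Q(v)f_1\,dv$ depends only on $x$, and $\int Q(v)f_2\,dv$ only on $y$. Both are $O(1/r)$.
- $\int Q(v)f_1f_2\,dv$ is $O(1/r)$ and has norm $O(r^{-2})$, so it is negligible.
- $\int\Lambda\,dv=O(\Gamma(x,y)/r)$, which is negligible.

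So the first term is $1$ plus a tame function.

*The second term.* By (13),
$$WQ(S,z)=Q(y,z)+O\big(\Gamma(x,z)+\Gamma(v)+\Delta(x,v)+\Delta(y,v)+\Delta(z,v)\big).$$
Thus the second term equals
$$\int F(z,y)Q(y,z)\,dz+O\Big(\int|F(z,y)|\,\Gamma(x,z)\,dz+r^{-2}\Big).$$
The first integral depends only on $y$ and is $O(1/r)$. The error is $O(1/r)$ and has norm $O(r^{-2})$. So the second term is tame.

*The third term.* By (13),
$$WQ(S,z)=Q(v,z)+O\big(\Delta(x,v)+\Delta(y,v)+\Gamma(x,z)+\Gamma(y,z)\big).$$
After multiplication by $F(z,v_a)$ and integration, $Q(v,z)$ gives a constant of size $O(1/r)$. Each error gives $O(r^{-2})$: integrate first over $z$ for the $\Delta$ terms, and first over $v_a$ for the $\Gamma$ terms. So the third term is tame.

This proves (16), and hence the lemma. ∎

### 4.6 The fixed point

Define $R_{ij}$ to be zero on non-edges, and define it on edges by
$$\nu_{ij}(x,y)=\mu_i(x)\mu_j(y)\exp\big(R_{ij}(x,y)-H_{ij}(x,y)\big). \tag{18}$$
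Then $R_{ij}$ is tame. Indeed, in Lemma 9 we have $\log(1+f)=f+O(r^{-2})$, and a change of size $O(1/r)$ on the non-edges is negligible.

Let $\widetilde R_{ij}$ be obtained from $R_{ij}$ by subtracting its row and column averages and adding its overall average. This operation annihilates every function $\alpha(x)+\beta(y)$. Hence $\widetilde R_{ij}=O(1/r)$, and all row and column averages of $|\widetilde R_{ij}|$ are $O(r^{-4/3})$.

Sum (18) over one variable, using $\|1-A\|+\|H\|=O(1/r)$. For every $i$ this gives
$$\mathbb P(X_i=x)=\mu_i(x)e^{R_i(x)}\qquad\text{with }R_i=O(1/r).$$
Since $\ell\to\infty$ and $4/3>5/4$, for large $r$ the map
$$(h,H)\longmapsto\big((R_i)_i,\ (\widetilde R_{ij})_{i<j}\big)$$
sends $\mathcal P$ into itself. It is continuous, because the process has finitely many possible histories and the probability of each depends continuously on $(h,H)$. By Brouwer's theorem it has a fixed point.

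At the fixed point, $\mathbb P(X_i=x)$ is proportional to $d(x)e^{-h_i(x)+R_i(x)}=d(x)$, so it equals $d(x)/e_0$. Thus $\nu_{ij}$ has the same two marginals as the uniform distribution on the edges of $G[V_i,V_j]$.

Also $H_{ij}=\widetilde R_{ij}$. By (18), on edges $\log\nu_{ij}(x,y)$ is therefore a function of $x$ plus a function of $y$. Since the marginals agree,
$$\sum_{xy\in E(G[V_i,V_j])}\Big(\nu_{ij}(x,y)-\frac1{e_0}\Big)\Big(\log\nu_{ij}(x,y)-\log\frac1{e_0}\Big)=0 .$$
Each summand is nonnegative and vanishes only if $\nu_{ij}(x,y)=1/e_0$. So (1) holds, and Theorem 2 follows. ∎

## 5. Consequences

*Proof of Corollary 3.* Theorem 1, or Theorem 2 with a slightly larger $c$, gives $\kappa<\kappa_r$. Part 1 now follows from Theorem A.

For part 2 we use a product construction from [3, 11]. Given a graph $G'$ on $n$ vertices, let $G$ have classes $V(G')\times\{i\}$ for $1\le i\le r$. Join $(x,i)$ to $(y,j)$ when $i\ne j$ and $xy\in E(G')$. Then $G$ is $K_r$-divisible and $\hat\delta(G)=\delta(G')$.

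A random clique satisfying (1) projects to a random copy of $K_r$ in $G'$ that contains every edge with the same probability. So Theorems 1 and 2 also hold for arbitrary $n$-vertex graphs, with ordinary minimum degree in place of $\hat\delta$ and with no divisibility assumption.

Glock, Kühn, Lo, Montgomery and Osthus [8, Corollary 1.2] proved that the asymptotic minimum degree threshold for $K_r$-decompositions, under the divisibility conditions in part 2, equals the fractional threshold. Part 2 follows. ∎

**Remark.** The order $1/r$ is also optimal for completing orthogonal Latin squares. Let $r\ge4$, and view nonempty cells as cliques in the complete $r$-partite graph, where $V_r$ is the symbol set of the last square.

Take one clique $x_1\dots x_{r-1}$ missing $V_r$. For each $v\in V_r$, add an $r$-clique containing $v$ and exactly one $x_a$. Use the $x_a$ as evenly as possible and every other vertex at most once, which is possible for $n\ge r-1$. These cliques are edge-disjoint, and each vertex lies in at most $\lceil n/(r-1)\rceil+1$ of them. However, the first clique cannot be extended to $V_r$.
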